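\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lax}{\mathbf{L}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Gibbs measure for mKdV via B\"acklund transformations]{Invariance of the Gibbs measure for mKdV\\ on the line via B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
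We give a short proof of the theorem of Forlano, Killip, and Vi\c{s}an that the defocusing mKdV equation on the real line generates a measure-preserving flow on its Gibbs states. The flow is obtained by iterating B\"acklund transformations. These maps commute, and a time-reversal argument shows that each of them preserves the infinite-volume Gibbs measure exactly. No periodic problem, well-posedness theory, or resolvent estimate is used. The argument also shows that the flow is unique among Gibbs-distributed solutions of polynomial growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the defocusing modified Korteweg--de Vries equation
\begin{equation}\label{mkdv}\tag{mKdV}
\partial_t q=-q'''+6q^2q'
\end{equation}
on the whole line; primes denote derivatives in $x\in\R$. The energy and the mass,
\[
H(q)=\int \tfrac12(q')^2+\tfrac12q^4\,dx \qtq{and} M(q)=\int\tfrac12q^2\,dx,
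\]
are formally conserved. One therefore expects the dynamics to preserve the Gibbs states
\begin{equation}\label{formal}
Z^{-1}\exp\{-\beta(H-\mu M)\}\,dq,
\end{equation}
where $\beta>0$ is the inverse temperature and $\mu\in\R$ is the chemical potential. The rigorous meaning of \eqref{formal} is a stationary diffusion in the variable $x$, which is recalled in Section~\ref{S:2}. Its samples are as rough as Brownian paths and are unbounded at spatial infinity, so even the existence of a flow is far from evident. The question was settled by Forlano, Killip, and Vi\c{s}an \cite[Theorem~1.1]{FKV}:

\begin{theorem}\label{T:main}
Let $\beta>0$ and $\mu\in\R$. There is a one-parameter group of transformations that preserves the Gibbs state \eqref{formal} and whose orbits are almost surely global solutions of \eqref{mkdv}.
\end{theorem}

Our purpose is to give a simpler proof. The precise statement is Theorem~\ref{T:flow}. It contains all the properties of the flow listed in the detailed version \cite[Theorem~6.1]{FKV}: the orbits are distributional solutions, they are green solutions, and they obey H\"older bounds in weighted Sobolev spaces with all moments finite. That version also says that the approximate flows used in \cite{FKV} converge. Those flows do not occur here; we prove convergence, in the same topologies, of our own approximations. In addition we prove a uniqueness statement, which shows that the two constructions give the same flow. (The invariant measures for KdV in \cite[Theorem~1.2]{FKV} are deduced there from the mKdV theorem by a separate argument, which we do not revisit.)

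On the circle, invariance of the Gibbs measure goes back to Bourgain \cite{Bourgain}. The proof on the line in \cite{FKV} follows the plan of Killip, Murphy, and Vi\c{s}an \cite{KMV} for KdV with white noise data, which in turn rests on the method of commuting flows of Killip and Vi\c{s}an \cite{KV}. In that method, \eqref{mkdv} is approximated by a commuting family of Hamiltonian flows, the $H_\kappa$ flows. Most of the work in \cite{FKV} goes into constructing these flows on the line and proving that they preserve the measure. This requires weighted and off-diagonal resolvent estimates, a KMS condition on the circle, an exponentially accurate coupling of the periodic and whole-line measures, an infinite-volume limit, and a uniqueness theorem for the limit.

We keep the principle that commuting, measure-preserving approximations must converge, but apply it to maps rather than flows. Given $\kappa>0$ and any continuous function $q$, the scalar equation
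\begin{equation}\label{ode}
\varphi'=2q-2\kappa\sinh\varphi
\end{equation}
has exactly one solution that is defined on all of $\R$. We set
\begin{equation}\label{B}
B_\kappa q:=q-\varphi'=2\kappa\sinh\varphi-q .
\end{equation}
Theorem~\ref{T:main} then follows from three facts.
\begin{enumerate}
\item The maps $B_\kappa$ are invertible and commute with one another.
\item Each $B_\kappa$ preserves the Gibbs measure on the line.
\item Followed by a translation, $B_\kappa$ is a consistent time step for \eqref{mkdv}, of length $1/(12\kappa^3)$.
\end{enumerate}
The first is algebra and the third is Taylor's formula. The second is the heart of the matter. When $q$ is Gibbs distributed, the process $\varphi$ turns out to be reversible in $x$, and reversing $x$ exchanges $q=\kappa\sinh\varphi+\frac12\varphi'$ with $B_\kappa q=\kappa\sinh\varphi-\frac12\varphi'$. One application of Girsanov's theorem proves this. Since a map can simply be iterated, there is no approximate evolution to construct, and none of the ingredients listed in the previous paragraph is needed.

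Several of the ideas involved are classical. The map \eqref{B} is the B\"acklund transformation of mKdV \cite{Wadati}, and (1) is Bianchi's permutability theorem; see \cite{RS}, and see \cite{GSS} for the related commutation method. The evolution equation that we find for $\varphi$ is that of Calogero--Degasperis and Fokas \cite{CD,Fokas}. Viewing a B\"acklund transformation as a step in a discrete variable goes back at least to Levi and Benguria \cite{LB}. Deducing the law of an output from reversibility is the idea behind Burke's theorem in queueing theory \cite{Burke} and its Brownian analogues \cite{MY,OY}. Related arguments give invariant measures for discrete integrable systems in the work of Croydon and Sasada \cite{CS}, and O'Connell \cite{OC} has connected B\"acklund transformations with intertwined diffusions. Finally, our passage to the limit in Section~\ref{S:5} is a discrete-time version of that in \cite[\S6]{FKV}. What we believe to be new is fact (2), its use to construct the flow, and the resulting uniqueness statement.

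Among recent works, the closest in spirit is that of Zhang and Liu \cite{ZL}. They show that double commutation preserves a marked version of white noise, and use this to prove mixing for the flow constructed in \cite{KMV}. Wang \cite{Wang} solves KdV for smooth bounded data, and Ouyang \cite{Ouyang} proves uniqueness of green solutions of \eqref{mkdv} in $C_tL^2(\R)$. Neither of these two classes contains Gibbs samples.

\subsection{Overview of the paper}
Section~\ref{S:2} recalls the Gibbs measure. Section~\ref{S:3} is deterministic. It constructs $B_\kappa$, proves (1), and shows that every continuous solution of polynomial growth is a green solution. Facts (2) and (3) are proved in Section~\ref{S:4}, and the flow is constructed in Section~\ref{S:5}. Subsections~\ref{SS:green} and~\ref{SS:sol} are needed only for the green property and for uniqueness.

We use no result from \cite{FKV}. The outside tools are textbook ones: the Feynman--Kac, It\^o, and Girsanov formulas, Kolmogorov's continuity criterion, and the selfadjointness of one-dimensional Dirac operators.

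\subsection*{Notations}
The space $C(\R)$ carries the topology of locally uniform convergence, and $Rq(x):=q(-x)$. We write $\jb{x}=(1+x^2)^{1/2}$ and $\jb{q,f}=\int qf\,dx$. The symbol $\|\cdot\|_r$ always denotes the $L^r$ norm over the probability space, with $1\le r<\infty$. For $f\in C_c^\infty(\R)$, let
\[
\|f\|_*:=\sum_{k=0}^4\|f^{(k)}\|_{L^1(\R)} \qtq{and} X_f(q):=\jb{q,f'''}-2\jb{q^3,f'} .
\]
Thus the weak form of \eqref{mkdv} is $\frac{d}{dt}\jb{q,f}=X_f(q)$. We fix $\eta\in C_c^\infty(\R)$ with $\int\eta=1$ and put $\eta_\delta(x)=\delta^{-1}\eta(x/\delta)$. In probabilistic estimates, implicit constants may depend on $\mu$ and $r$, but not on $x$, $f$, or $\kappa\geq1$.

\section{Gibbs measures}\label{S:2}

The scaling $q(t,x)\mapsto\lambda q(\lambda^3t,\lambda x)$ preserves \eqref{mkdv}. With $\lambda=\beta^{-1/3}$, it carries the Gibbs state with parameters $(1,\beta^{2/3}\mu)$ to the one with parameters $(\beta,\mu)$. So we take $\beta=1$ and fix $\mu\in\R$. Let
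\[
\LL=-\tfrac12\partial_y^2+V(y), \qquad V(y)=\tfrac12y^4-\tfrac\mu2y^2+V(0),
\]
with $V(0)$ chosen so that the lowest eigenvalue is zero. The $L^2$-normalized ground state $\psi_0$ is smooth, positive, and exponentially decaying. We write
\begin{equation}\label{omega}
\omega:=\psi_0'/\psi_0, \qtq{so that} \tfrac12(\omega'+\omega^2)=V .
\end{equation}

The \emph{Gibbs measure} $\nu$ is the law on $C(\R)$ of the stationary Markov process with one-point law $\psi_0(y)^2\,dy$ and transition density
\begin{equation}\label{kernel}
\psi_0(y)^{-1}\,e^{-x\LL}(y,y')\,\psi_0(y').
\end{equation}
This is the measure of \cite[Proposition~2.2]{FKV}. By the Feynman--Kac formula and the ground state transformation (see \cite{Simon}), \eqref{kernel} is strictly positive and is the transition density of the non-explosive diffusion
\begin{equation}\label{sde}
dq=\omega(q)\,dx+dW,
\end{equation}
where $W$ is a standard Brownian motion in the variable $x$.

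\begin{lemma}\label{L:gibbs}
The measure $\nu$ is invariant under translations and under $R$, and it is the law of every stationary solution of \eqref{sde}. If $q$ is Gibbs distributed, then
\begin{equation}\label{moments}
\|q(x)\|_r\lesssim1 \qtq{and} \|q(x)-q(y)\|_r\lesssim|x-y|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Reflection invariance follows from the symmetry of $e^{-x\LL}(y,y')$. A strictly positive Markov kernel strictly decreases the total variation of any non-zero signed measure of mass zero. Hence \eqref{sde} has only one stationary law.

The first bound in \eqref{moments} follows from the decay of $\psi_0$, and it implies the second when $|x-y|\geq1$. As $V$ is bounded below, Feynman--Kac bounds $e^{-x\LL}$ by a constant times the Gaussian kernel for $0<x\le1$. Since $\int\psi_0(y)\psi_0(y+z)\,dy\le1$,
\[
\E|q(x)-q(0)|^r\lesssim x^{-1/2}\int|z|^re^{-z^2/2x}\,dz\lesssim x^{r/2}. \qedhere
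\]
\end{proof}

For Gibbs-distributed functions, closeness as distributions implies closeness at each point, however the two are coupled:

\begin{lemma}\label{L:interp}
Let $u$ and $v$ be Gibbs distributed on a common probability space. Then
\begin{equation}\label{Xlip}
\|X_f(u)\|_r\lesssim\|f\|_* \qtq{and} \|X_f(u)-X_f(v)\|_r\lesssim\|f\|_*\sup_x\|u(x)-v(x)\|_{2r}.
\end{equation}
If $\|\jb{u-v,f}\|_r\le A\|f\|_*$ for all $f\in C_c^\infty(\R)$, then $\|u(x)-v(x)\|_r\lesssim A^{1/9}$.
\end{lemma}

\begin{proof}
The bounds \eqref{Xlip} follow from \eqref{moments} and the inequalities of Minkowski and H\"older. For the last claim we may assume $0<A\le1$. Comparing $u$ and $v$ with $\eta_\delta*u$ and $\eta_\delta*v$ gives
$\|u(x)-v(x)\|_r\lesssim\delta^{1/2}+A\delta^{-4}$ for $\delta\leq 1$. Take $\delta=A^{2/9}$.
\end{proof}

\section{B\"acklund transformations and Green's functions}\label{S:3}

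Throughout this section, $\kappa>0$. When $\varphi$ solves \eqref{ode}, we abbreviate
\begin{equation}\label{acz}
a:=\kappa\sinh\varphi,\qquad c:=\kappa\cosh\varphi,\qquad z:=\tfrac12\varphi' .
\end{equation}
With this notation,
\begin{equation}\label{acz'}
q=a+z,\quad B_\kappa q=a-z,\quad a'=2cz,\quad c'=2az,\qtq{and} c^2=a^2+\kappa^2 .
\end{equation}

\begin{proposition}\label{P:B}
For each $q\in C(\R)$, equation \eqref{ode} has a unique solution $\varphi=\varphi_\kappa[q]$ on $\R$, and $q\mapsto\varphi_\kappa[q]$ is continuous on $C(\R)$. The map $B_\kappa$ is a homeomorphism of $C(\R)$ that commutes with translations. If $|q|\le C\jb{x}^N$ with $N\geq0$, then $|a|\lesssim_{\kappa,N}C\jb{x}^N$.
\end{proposition}

\begin{proof}
Since $\varphi\varphi'\le2|q||\varphi|$, solutions exist globally to the right. The difference $d$ of two solutions satisfies $|d|'\le-4\kappa\sinh(|d|/2)$, which gives $(\tanh\frac{|d|}4)'\le-2\kappa\tanh\frac{|d|}4$. Thus any two solutions on $[x_0,x]$ obey
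\begin{equation}\label{contract}
\tanh\bigl(\tfrac14|d(x)|\bigr)\le e^{-2\kappa(x-x_0)} .
\end{equation}
Sending $x_0\to-\infty$ proves uniqueness. By \eqref{contract}, the solutions $\varphi_n$ on $[-n,\infty)$ with $\varphi_n(-n)=0$ converge on compact sets, uniformly in $q$. Each $\varphi_n$ depends continuously on $q$, so this proves existence and continuity.

By uniqueness, $B_\kappa$ commutes with translations. By \eqref{acz'}, $R\varphi$ solves \eqref{ode} with $q$ replaced by $RB_\kappa q$. Hence $B_\kappa RB_\kappa q=Rq$, and so $B_\kappa^{-1}=RB_\kappa R$.

For the last claim, let $m(x)=C(\Lambda^2+x^2)^{N/2}$ with $\Lambda=1+N/\kappa$. Then $|q|\le m$ and $|m'|<\kappa m$. As $a'=2c(q-a)$, we have $|a|'\le-2\kappa m<2m'$ wherever $|a|=2m$. So the bound $|a|\le2m$ holds for each $\varphi_n$, and therefore in the limit.
\end{proof}

\begin{proposition}[Permutability]\label{P:commute}
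For all $\kappa,\lambda>0$, we have $B_\lambda B_\kappa=B_\kappa B_\lambda$.
\end{proposition}

\begin{proof}
Let $u=\varphi_\kappa[q]$ and $v=\varphi_\lambda[B_\kappa q]$, so that $B_\lambda B_\kappa q=q-(u+v)'$. Define
\[
Z_\pm=\kappa e^{\pm u}+\lambda e^{\mp v},\qquad
\tilde u=u+\log\tfrac{Z_-}{Z_+},\qtq{and} \tilde v=v-\log\tfrac{Z_-}{Z_+}.
\]
As $\tilde u+\tilde v=u+v$, it suffices to show that $\tilde v=\varphi_\lambda[q]$ and $\tilde u=\varphi_\kappa[B_\lambda q]$.

Adding the equations for $u$ and $v$, and noting that $\kappa e^{\pm\tilde u}+\lambda e^{\mp\tilde v}=Z_\mp$, we find
\begin{equation}\label{sum}
(u+v)'=2\kappa\sinh u-2\lambda\sinh v=Z_+-Z_-=2\lambda\sinh\tilde v-2\kappa\sinh\tilde u .
\end{equation}
Next, $e^{u+\tilde u}=(\kappa+\lambda e^{u+v})/(\kappa+\lambda e^{-u-v})$. Its logarithmic derivative is
\[
(u+\tilde u)'=(Z_+-Z_-)\Bigl(\frac{\lambda e^{v}}{Z_-}+\frac{\lambda e^{-v}}{Z_+}\Bigr)=2\lambda\sinh\tilde v-2\lambda\sinh v .
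\]
Consequently,
\[
\tilde v'=(u+v)'+u'-(u+\tilde u)'=2q-2\lambda\sinh\tilde v .
\]
By uniqueness, $\tilde v=\varphi_\lambda[q]$, and so $B_\lambda q=2\lambda\sinh\tilde v-q$. Subtracting the last display from \eqref{sum} gives $\tilde u'=2B_\lambda q-2\kappa\sinh\tilde u$, as required.
\end{proof}

\subsection{Diagonal Green's functions}\label{SS:green}
For $q\in C(\R)$, the Lax operator
\[
\Lax=\begin{bmatrix}-\partial&q\\-q&\partial\end{bmatrix}
\]
is anti-selfadjoint on its maximal domain in $L^2(\R;\C^2)$; see \cite{Weidmann}. Let $G(x,y)$ be the integral kernel of $(\Lax+\kappa)^{-1}$. The diagonal Green's functions of \cite{FKV} are
\[
g_\pm:=G_{21}\pm G_{12} \qtq{and} \gamma:=\tr G-1,
\]
evaluated at $y=x$. (These combinations do not jump across the diagonal.) They can be written in terms of $\varphi=\varphi_\kappa[q]$ and its mirror image $\chi:=-R\varphi_\kappa[Rq]$, which solves $\chi'=2q+2\kappa\sinh\chi$.

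\begin{lemma}\label{L:G}
With $\sigma=\frac12(\varphi+\chi)$ and $\theta=\frac12(\varphi-\chi)$,
\begin{equation}\label{gform}
g_-=\tanh\theta,\qquad g_+=\frac{\sinh\sigma}{\cosh\theta},\qtq{and} 1+\gamma=\frac{\cosh\sigma}{\cosh\theta}.
\end{equation}
In particular, these depend continuously on $q\in C(\R)$, and
\begin{equation}\label{gderiv}
g_-'=-2\kappa g_+,\qquad g_+'=2q(1+\gamma)-2\kappa g_-,\qtq{and} \gamma'=2qg_+ .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation shows that
\[
\psi^-=e^{\kappa\int_0^x\cosh\varphi}\begin{bmatrix}\cosh(\varphi/2)\\ \sinh(\varphi/2)\end{bmatrix}
\qtq{and}
\psi^+=e^{-\kappa\int_0^x\cosh\chi}\begin{bmatrix}\sinh(\chi/2)\\ \cosh(\chi/2)\end{bmatrix}
\]
solve $(\Lax+\kappa)\psi=0$. As $2\kappa|\psi^-|^2$ is the derivative of $\exp(2\kappa\int_0^x\cosh\varphi)$, the function $\psi^-$ is square integrable at $-\infty$. Likewise, $\psi^+$ is square integrable at $+\infty$. Their Wronskian $\mathcal W=\psi_1^-\psi_2^+-\psi_2^-\psi_1^+$ is the product of the two exponentials with $\cosh\theta$, so it is not zero. By variation of parameters,
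\[
G(x,y)=\mathcal W^{-1}\,\psi^\mp(x)\begin{bmatrix}\psi_2^\pm(y)&\psi_1^\pm(y)\end{bmatrix}\qtq{when}\pm(y-x)>0 .
\]
This gives \eqref{gform}. The identities \eqref{gderiv} then follow from $\sigma'=2q-2\kappa\cosh\sigma\sinh\theta$ and $\theta'=-2\kappa\sinh\sigma\cosh\theta$.
\end{proof}

\subsection{B\"acklund transformations of solutions}\label{SS:sol}
The second notion below is that of \cite[Definition~3.11]{FKV}, except that we require it for all $\kappa>0$ rather than for $\kappa\geq1$.

\begin{definition}\label{D:sol}
A \emph{tempered solution} of \eqref{mkdv} is a continuous function $q:\R^2\to\R$ such that, for some $N$, $\jb{x}^{-N}q(t,x)$ is bounded on every strip $|t|\le T$, and
\begin{equation}\label{weak}
\jb{q(t_2)-q(t_1),f}=\int_{t_1}^{t_2}X_f(q(t))\,dt \qtq{for all} f\in C_c^\infty(\R),\ t_1<t_2 .
\end{equation}
It is a \emph{green solution} if, for all $\kappa>0$ and $t_1<t_2$,
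\begin{align}
g_-(t_2)-g_-(t_1)&=\int_{t_1}^{t_2}-g_-'''+6q^2g_-'\,dt,\label{green1}\\
\gamma(t_2)-\gamma(t_1)&=\int_{t_1}^{t_2}-\gamma'''+\bigl\{6q^2(1+\gamma)-12\kappa qg_--12\kappa^2\gamma\bigr\}'\,dt\label{green2}
\end{align}
as distributions in $x$.
\end{definition}

\begin{proposition}\label{P:sol}
Let $q$ be a tempered solution. Then $q$ is a green solution, and $t\mapsto B_\kappa q(t)$ is a tempered solution.
\end{proposition}

\begin{proof}
Fix a strip $|t|\le T$ and mollify in $x$. The function $u=\eta_\delta*q$ satisfies
\begin{equation}\label{moll}
\partial_tu=-u'''+6u^2u'+e' \qtq{with} e=2\bigl[\eta_\delta*(q^3)-u^3\bigr].
\end{equation}
As $\delta\to0$, we have $u\to q$ and $e\to0$ locally uniformly in $(t,x)$, and both obey polynomial bounds that are uniform in $\delta$. For fixed $\delta$, all $x$-derivatives of $u$ and $e$ are continuous and polynomially bounded. In this proof, $\varphi$, $\chi$, $a$, $c$, $z$, $g_\pm$, and $\gamma$ are those belonging to $u(t)$, and $o(1)$ denotes a function that tends to zero locally uniformly as $\delta\to0$. By Proposition~\ref{P:B}, $\varphi$, $a$, and $c$ are polynomially bounded uniformly in $\delta$.

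If $F$ is continuous and polynomially bounded, then the only polynomially bounded solution of $y'+2cy=F$ is
\[
KF(x):=\int_{-\infty}^x\exp\Bigl(-2\int_{x'}^xc\Bigr)F(x')\,dx' .
\]
The difference quotients of $\varphi$ in $t$ solve equations of this form, with coefficients that are at least $\kappa$ and converge locally uniformly to $c$. So dominated convergence gives $\partial_t\varphi=2K\partial_tu$. Now let
\[
P:=-2u''+4cu'+(2u^2-4\kappa^2)\varphi' .
\]
Using $\varphi'=2(u-a)$, $c'=a\varphi'$, and $\varphi''+2c\varphi'=2u'$, we find
\[
P'+2cP=-2u'''+\bigl[8(u^2-a^2)+8c^2+4u^2-8\kappa^2\bigr]u'=2(-u'''+6u^2u') .
\]
Together with \eqref{moll}, this gives
\begin{equation}\label{phit}
\partial_t\varphi=P+2K(e')=P+2e-4K(ce)=P+o(1).
\end{equation}

From $\varphi'''=2u''-4cu'+8c^2z-8az^2$ and $u^3-(B_\kappa u)^3=6a^2z+2z^3$, we see that
\[
P=-\varphi'''+2u^3-2(B_\kappa u)^3 .
\]
Subtracting the $x$-derivative of \eqref{phit} from \eqref{moll} therefore yields
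\[
\partial_tB_\kappa u=-(B_\kappa u)'''+\bigl\{2(B_\kappa u)^3+o(1)\bigr\}' .
\]
We integrate this in $t$, pair it with $f$, and send $\delta\to0$. By Proposition~\ref{P:B}, we conclude that $B_\kappa q$ is a tempered solution.

It remains to prove \eqref{green1} and \eqref{green2}. Let $D=\partial_t-(2u^2-4\kappa^2)\partial_x$. By \eqref{phit}, and by the same identity for the solution $q(-t,-x)$,
\[
D\varphi=-2u''+4\kappa u'\cosh\varphi+o(1) \qtq{and} D\chi=-2u''-4\kappa u'\cosh\chi+o(1).
\]
Up to $o(1)$, then, $D\theta=4\kappa u'\cosh\sigma\cosh\theta$ and $D\sigma=-2u''+4\kappa u'\sinh\sigma\sinh\theta$. So \eqref{gform} gives
\begin{align*}
\partial_tg_-&=(2u^2-4\kappa^2)g_-'+4\kappa u'(1+\gamma)+o(1),\\
\partial_t\gamma&=(2u^2-4\kappa^2)\gamma'-2u''g_+-4\kappa u'g_-+o(1).
\end{align*}
On the other hand, \eqref{gderiv} implies
\[
g_-''=4\kappa^2g_--4\kappa u(1+\gamma) \qtq{and} \gamma''=2u'g_+-4\kappa ug_-+4u^2(1+\gamma).
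\]
Differentiating these once more with \eqref{gderiv}, we see that the two right-hand sides above are the integrands of \eqref{green1} and \eqref{green2}, with $u$ in place of $q$, plus $o(1)$. By Lemma~\ref{L:G}, the functions $g_\pm$, $\gamma$, and $g_-'=-2\kappa g_+$ converge locally uniformly as $\delta\to0$. So we may integrate in $t$ and pass to the limit.
\end{proof}

\section{Invariance of the Gibbs measure under B\"acklund transformations}\label{S:4}

\begin{theorem}\label{T:inv}
For every $\kappa>0$, the map $B_\kappa$ preserves $\nu$.
\end{theorem}

The proof exhibits the stationary law of $(\varphi,z)$ explicitly. The formula is suggested by the observation that, for smooth $q$, the densities $\frac12(q')^2+V(q)$ of $q$ and of $B_\kappa q$ differ by the derivative of $2cz^2+\frac23c^3-(2\kappa^2+\mu)c$.

We use Girsanov's theorem in the following form \cite[Theorem~7.7]{LS}. Suppose that $dz=F\,dx+dW$ on $[0,L]$, where $F$ is a non-anticipating functional of $z$ with $\int_0^LF^2\,dx<\infty$ for every continuous path. Then the law of $z$ has density $\exp(\int_0^LF\,dz-\frac12\int_0^LF^2\,dx)$ with respect to Wiener measure with the same starting point.

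\begin{proof}
Regard $a$ and $c$ as functions of $\varphi$, and define on $\R^2$
\[
\Psi(\varphi,z):=\psi_0(a+z)\exp\bigl\{-cz^2-\tfrac13c^3+(\kappa^2+\tfrac\mu2)c\bigr\}.
\]
The function $\Psi(\varphi,z)\Psi(\varphi,-z)$ is integrable, because $\psi_0$ is bounded and $c\geq\kappa$. Let $\rho(\varphi,z)=Z^{-1}\Psi(\varphi,z)\Psi(\varphi,-z)$ be the corresponding probability density.

Choose $(\varphi(0),z(0))$ with density $\rho$, independently of $W$. For $x\geq0$, let $q$ solve \eqref{sde} with $q(0)=a(0)+z(0)$, let $\varphi$ solve \eqref{ode}, and put $z=q-a$. Neither equation explodes. By \eqref{acz'}, $(\varphi,z)$ is the Markov process
\[
d\varphi=2z\,dx,\qquad dz=F\,dx+dW, \qtq{where} F=\omega(a+z)-2cz=\partial_z\log\Psi .
\]

Fix $L>0$. Let $\mathfrak m$ be the $\sigma$-finite measure on paths over $[0,L]$ under which $(\varphi(0),z(0))$ is distributed according to Lebesgue measure, $z$ is a Brownian motion, and $\varphi'=2z$. Under $\mathfrak m$, It\^o's formula reads
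\[
d\log\Psi=F\,dz+\bigl(2z\,\partial_\varphi\log\Psi+\tfrac12\partial_zF\bigr)\,dx .
\]
Apply Girsanov's theorem conditionally on the initial point. It shows that the law of $(\varphi,z)$ on $[0,L]$ has density
\begin{equation}\label{density}
Z^{-1}\,\Psi\bigl(\varphi(0),-z(0)\bigr)\,\Psi\bigl(\varphi(L),z(L)\bigr)\exp\Bigl\{-\int_0^LU(\varphi,z)\,dx\Bigr\}
\end{equation}
with respect to $\mathfrak m$, where $U=2z\,\partial_\varphi\log\Psi+\frac12\partial_zF+\frac12F^2$. With $\omega$ evaluated at $a+z$, the three terms of $U$ are
\[
2cz\omega-2az^3-2a^3z+\mu az,\qquad \tfrac12\omega'-c,\qtq{and} \tfrac12\omega^2-2cz\omega+2c^2z^2 .
\]
By \eqref{omega}, their sum is
\[
U=V(a+z)-\bigl(2a^3z+2az^3-\mu az\bigr)+2c^2z^2-c .
\]
The expression in parentheses is exactly the part of $V(a+z)$ that is odd in $z$. Hence $U$ is even in $z$, and \eqref{density} is invariant under the reversal
\begin{equation}\label{reversal}
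\bigl(\varphi(x),z(x)\bigr)\mapsto\bigl(\varphi(L-x),-z(L-x)\bigr).
\end{equation}
The measure $\mathfrak m$ is also invariant under \eqref{reversal}. Indeed, Brownian motion started from Lebesgue measure is reversible and symmetric, and for each fixed path $z$, the value $\varphi(L)$ is a translate of $\varphi(0)$.

Thus the law of our process on $[0,L]$ is invariant under \eqref{reversal}. In particular, $(\varphi(L),-z(L))$ has density $\rho$. As $\rho$ is even in $z$ and $L$ is arbitrary, the process is stationary. We extend it to a stationary process on $\R$; then $(R\varphi,-Rz)$ has the same law as $(\varphi,z)$.

Now $q=a+z$ is a stationary solution of \eqref{sde}, so its law is $\nu$. As $\varphi$ solves \eqref{ode} on all of $\R$, it equals $\varphi_\kappa[q]$. Therefore $RB_\kappa q=Ra-Rz$, and this has the same law as $a+z$, namely $\nu$. Finally, $R$ preserves $\nu$.
\end{proof}

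\subsection{The B\"acklund transformation as a time step}
For $\kappa\geq1$, define
\begin{equation}\label{S}
(S_\kappa q)(x):=(B_\kappa q)\bigl(x+\tfrac1\kappa\bigr) \qtq{and} h:=\frac1{12\kappa^3}.
\end{equation}
By Propositions~\ref{P:B} and~\ref{P:commute} and Theorem~\ref{T:inv}, the maps $S_\kappa$ are commuting homeomorphisms of $C(\R)$ that preserve $\nu$.

\begin{proposition}[Consistency]\label{P:step}
Let $q$ be Gibbs distributed and let $1\le m\le8$. Then
\begin{equation}\label{step}
\bigl\|\jb{S_\kappa^mq-q,f}-mhX_f(q)\bigr\|_r\lesssim h\kappa^{-1/2}\|f\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Write $a=w+\varrho$ with $w=\kappa\varphi=\kappa\arsinh(a/\kappa)$, and put $\ell=\frac1{2\kappa}$. Then
\begin{equation}\label{qw}
q=w+\ell w'+\varrho \qtq{and} B_\kappa q=w-\ell w'+\varrho .
\end{equation}
Since $a=\frac12(q+B_\kappa q)$, Theorem~\ref{T:inv} gives $\|a(x)\|_r\lesssim1$ for every $r$. Taylor's formula for $\arsinh$ shows that
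\[
|w|\le|a|,\qquad |\varrho|\lesssim\kappa^{-2}|a|^3,\qtq{and} |6\kappa^2\varrho-a^3|\lesssim\kappa^{-2}|a|^5 .
\]
As $\|w(x)\|_r$ is bounded, the first equation in \eqref{qw} integrates to
\[
w(x)=\int_0^\infty2\kappa e^{-2\kappa y}(q-\varrho)(x-y)\,dy .
\]
So \eqref{moments} gives $\|w(x)-q(x)\|_r\lesssim\kappa^{-1/2}$ for every $r$. The same bound follows for $a-q$, and hence for $B_\kappa q-q=2(a-q)$. Using \eqref{moments} and H\"older's inequality once more, we obtain
\begin{equation}\label{close}
\|w(x)-q(x)\|_r+\|6\kappa^2\varrho(x)-q(x)^3\|_r+\|S_\kappa q(x)-q(x)\|_r\lesssim\kappa^{-1/2}.
\end{equation}

By \eqref{qw} and integration by parts,
\[
\jb{S_\kappa q-q,f}=\bigl\langle w,\,(f+\ell f')(\cdot-2\ell)-(f-\ell f')\bigr\rangle+\bigl\langle\varrho,\,f(\cdot-2\ell)-f\bigr\rangle .
\]
By Taylor's formula, the test function paired with $w$ is $\frac23\ell^3f'''=hf'''$, with an error of $L^1$ norm $O(\kappa^{-4}\|f\|_*)$. The one paired with $\varrho$ is $-2\ell f'=-12h\kappa^2f'$, with an error of $L^1$ norm $O(\kappa^{-2}\|f\|_*)$. Therefore
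\[
\bigl\|\jb{S_\kappa q-q,f}-h\jb{w,f'''}+2h\jb{6\kappa^2\varrho,f'}\bigr\|_r\lesssim\kappa^{-4}\|f\|_*,
\]
and \eqref{close} yields \eqref{step} for $m=1$.

For general $m$, apply this case to the Gibbs-distributed functions $S_\kappa^jq$ with $0\le j<m$, and sum. By \eqref{Xlip} and \eqref{close}, replacing $X_f(S_\kappa^jq)$ by $X_f(q)$ costs $O(\kappa^{-1/2}\|f\|_*)$ in $L^r$.
\end{proof}

\section{Construction of the flow}\label{S:5}

From now on, $S_n$ and $h_n$ denote the map and the time step \eqref{S} with $\kappa=2^n$, $n\geq0$. Note that $h_n=8h_{n+1}$. Given $q^0\in C(\R)$, we define
\[
q_n(jh_n):=S_n^j\,q^0 \qtq{for} j\in\Z,
\]
and interpolate linearly in $t$ between these times. As in \cite{FKV}, we measure regularity by the norms $\|f\|_{W^{s,p}_b}:=\|\jb{x}^{-b}f\|_{W^{s,p}(\R)}$, where $W^{s,p}$ is the Sobolev--Slobodeckij space and
\begin{equation}\label{spb}
0\le s<\tfrac12,\qquad 1\le p<\infty,\qquad b>\tfrac1p .
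\end{equation}

\begin{theorem}\label{T:flow}
For $\nu$-almost every $q^0$, the sequence $q_n$ converges in $C([-T,T];W^{s,p}_b)$ for every $T>0$ and all exponents \eqref{spb}. Denote the limit by $q(t)=\Phi(t)q^0$. Each $\Phi(t)$ preserves $\nu$, $\Phi(0)$ is the identity, and for all $t,t'\in\R$,
\begin{equation}\label{group}
\Phi(t+t')=\Phi(t)\circ\Phi(t') \quad\text{almost surely.}
\end{equation}
Moreover:

\textup{(a)} Almost surely, $q$ is a tempered solution, and so a distributional solution, of \eqref{mkdv}.

\textup{(b)} Almost surely, $q$ is a green solution of \eqref{mkdv}.

\textup{(c)} For all exponents \eqref{spb}, there is an $\alpha>0$ such that
\[
\E\,\|q\|^r_{C^\alpha([-T,T];W^{s,p}_b)}<\infty \qtq{for all} T>0 \text{ and } 1\le r<\infty .
\]

\textup{(d)} Let $u$ be a random tempered solution, on any probability space, such that $u(t)$ has law $\nu$ for every $t$. Then, almost surely, $u(t)=\Phi(t)u(0)$ for all $t$.
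\end{theorem}

This contains Theorem~\ref{T:main}. The choice $(s,p,b)=(0,2,1)$ shows that $\jb{x}^{-1}q(t)$ is continuous in $L^2(\R)$. The orbits constructed in \cite{FKV} are distributional solutions that are continuous in $W^{s,p}_b$ with $sp>1$, so they are tempered. By (d), they coincide with ours.

The key estimate compares consecutive approximations. Commutativity allows the errors of the individual steps to be added without any stability theory.

\begin{proposition}\label{P:cauchy}
Let $q^0$ be Gibbs distributed. Uniformly in $n$, in $x,y\in\R$, and in $t,t'\in[-T,T]$,
\begin{gather}
\|q_n(t,x)\|_r\lesssim1,\qquad \|q_n(t,x)-q_n(t',y)\|_r\lesssim|t-t'|^{1/9}+|x-y|^{1/2},\label{holder}\\
\|q_{n+1}(t,x)-q_n(t,x)\|_r\lesssim_T2^{-n/18}.\label{cauchy}
\end{gather}
\end{proposition}

\begin{proof}
Each $q_n(t)$ is a convex combination of two Gibbs-distributed functions, so it obeys \eqref{moments}. By \eqref{step} and \eqref{Xlip}, a single step changes $\jb{q_n,f}$ by $O(h_n\|f\|_*)$ in $L^r$. Hence
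\[
\|\jb{q_n(t)-q_n(t'),f}\|_r\lesssim|t-t'|\,\|f\|_* \qtq{for} t,t'\in h_n\Z .
\]
Lemma~\ref{L:interp} now gives \eqref{holder} at these times, and linear interpolation preserves this bound.

For \eqref{cauchy}, first let $t=Nh_n$ with $N\geq0$. The functions $y_j:=S_{n+1}^{8j}S_n^{N-1-j}q^0$ are Gibbs distributed. Because $S_n$ and $S_{n+1}$ commute,
\[
q_{n+1}(t)-q_n(t)=S_{n+1}^{8N}q^0-S_n^Nq^0=\sum_{0\le j<N}\bigl(S_{n+1}^8y_j-S_ny_j\bigr).
\]
When $N<0$, the same holds with minus the sum over $N\le j<0$. We apply \eqref{step} to both $S_{n+1}^8y_j$ and $S_ny_j$. The main terms $8h_{n+1}X_f(y_j)$ and $h_nX_f(y_j)$ cancel, leaving
\[
\|\jb{q_{n+1}(t)-q_n(t),f}\|_r\lesssim|t|\,2^{-n/2}\|f\|_* .
\]
Lemma~\ref{L:interp} gives \eqref{cauchy} for $t\in h_n\Z$. The remaining times follow from \eqref{holder}, since $h_n^{1/9}\le2^{-n/3}$.
\end{proof}

To convert these bounds into norms we use Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} in the following form. Let $Y$ be a continuous process on a compact interval with values in a Banach space. Suppose that the norms of $Y(\tau)$ and $Y(\tau)-Y(\tau')$ are bounded in $L^r$ by $A$ and $A|\tau-\tau'|^\vartheta$, respectively. Then for $0<\alpha<\vartheta-\frac1r$, the $C^\alpha$ norm of $Y$ is $O(A)$ in $L^r$.

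For $0<\eps<\frac12$, let $E_\eps$ be the Banach space with norm
\[
\|f\|_{E_\eps}:=\sup_{j\in\Z}\ \jb{j}^{-\eps}\|f\|_{C^{1/2-\eps}([j,j+2])} .
\]
Directly from the definition of the Slobodeckij norm,
\begin{equation}\label{embed}
E_\eps\hookrightarrow W^{s,p}_b \qtq{whenever} \eps<\min\bigl\{\tfrac12-s,\ b-\tfrac1p\bigr\}.
\end{equation}

\begin{lemma}\label{L:kolm}
Let $q^0$ be Gibbs distributed, and set $u_0=q_0$ and $u_n=q_n-q_{n-1}$ for $n\geq1$. Then
\[
\Bigl\|\,\|u_n\|_{C^{\eps/20}([-T,T];E_\eps)}\Bigr\|_r\lesssim_{T,\eps}2^{-n\eps/36}.
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is large in terms of $\eps$. Let $A=2^{-n/18}$. Fix $t,t'$ and put $v=u_n(t)-u_n(t')$ and $\Delta=\min\{A,|t-t'|^{1/9}\}\leq1$. By Proposition~\ref{P:cauchy}, $\|v(x)\|_r\lesssim\Delta\le\Delta^\eps$ and
\[
\|v(x)-v(y)\|_r\lesssim\min\{\Delta,|x-y|^{1/2}\}\le\Delta^\eps|x-y|^{(1-\eps)/2}.
\]
We apply Kolmogorov's criterion on each interval $[j,j+2]$ and sum the $r$th moments against $\jb{j}^{-\eps r}$. This gives
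\[
\bigl\|\,\|u_n(t)-u_n(t')\|_{E_\eps}\bigr\|_r\lesssim\Delta^\eps\le A^{\eps/2}|t-t'|^{\eps/18}.
\]
In the same way, $\|\,\|u_n(t)\|_{E_\eps}\|_r\lesssim A^\eps$. Being piecewise linear, $u_n$ is continuous in $t$ with values in $E_\eps$. Kolmogorov's criterion in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:flow}]
By Lemma~\ref{L:kolm}, the series $\sum u_n$ converges absolutely in $C^{\eps/20}([-T,T];E_\eps)$, both almost surely and in every $L^r$. We take countably many $T\to\infty$ and $\eps\to0$ and use \eqref{embed}. This proves the convergence of $q_n$ and part (c). It also shows that, almost surely, $q_n\to q$ locally uniformly in $(t,x)$ and $\jb{x}^{-1}q$ is bounded on every strip $|t|\le T$. On the exceptional null set, let $\Phi(t)$ be the identity.

\emph{Invariance and the group property.}
Given $t$, choose $t_n\in h_n\Z$ with $t_n\to t$. The measure-preserving maps $T_n=S_n^{t_n/h_n}$ converge to $\Phi(t)$ almost surely. So $F\circ T_n\to F\circ\Phi(t)$ in $L^2(\nu)$ for every bounded continuous $F:C(\R)\to\R$. It follows that $\Phi(t)$ preserves $\nu$. As such $F$ are dense in $L^2(\nu)$, the isometries $F\mapsto F\circ T_n$ converge strongly to $F\mapsto F\circ\Phi(t)$.

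Define $T_n'$ in the same way from $t'$. Products of strongly convergent isometries converge strongly, so $F\circ T_n\circ T_n'\to F\circ\Phi(t)\circ\Phi(t')$. But $T_n\circ T_n'=S_n^{(t_n+t_n')/h_n}$, so the limit is also $F\circ\Phi(t+t')$. Letting $F$ run over a countable family that separates points proves \eqref{group}.

\emph{Parts \textup{(a)} and \textup{(b)}.}
Let $t_1<t_2$ belong to the countable dense set $\mathbb D=\bigcup_nh_n\Z$. For large $n$, summing \eqref{step} over the steps between them gives
\[
\Bigl\|\jb{q_n(t_2)-q_n(t_1),f}-h_n\!\!\sum_{t_1\le jh_n<t_2}\!\!X_f\bigl(q_n(jh_n)\bigr)\Bigr\|_1\lesssim(t_2-t_1)\,2^{-n/2}\|f\|_* .
\]
By locally uniform convergence, the two terms on the left converge almost surely to the two sides of \eqref{weak}. Thus \eqref{weak} holds almost surely for all $t_1,t_2\in\mathbb D$ and all $f$ in a countable dense set. By continuity, it holds for all $t_1$, $t_2$, and $f$. This proves (a), and (b) then follows from Proposition~\ref{P:sol}.

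\emph{Part \textup{(d)}.}
Let $v$ be any solution satisfying the hypotheses of (d). By \eqref{weak} and Lemma~\ref{L:interp}, we have $\|v(t,x)-v(t',x)\|_2\lesssim|t-t'|^{1/9}$. Inserting this into \eqref{weak} by way of \eqref{Xlip} gives
\[
\bigl\|\jb{v(t+h_n)-v(t),f}-h_nX_f(v(t))\bigr\|_1\lesssim h_n^{10/9}\|f\|_* .
\]
Comparing with \eqref{step}, we obtain
\begin{equation}\label{local}
\bigl\|\jb{v(t+h_n)-S_nv(t),f}\bigr\|_1\lesssim h_n2^{-n/3}\|f\|_*,
\end{equation}
with a constant that does not depend on $v$.

Now let $t=Nh_n>0$. By Proposition~\ref{P:sol} and Theorem~\ref{T:inv}, each $v_j:=S_n^{N-1-j}u$ with $0\le j<N$ satisfies the hypotheses of (d). Moreover,
\[
u(t)-S_n^Nu(0)=\sum_{0\le j<N}\Bigl[v_j\bigl((j+1)h_n\bigr)-S_nv_j(jh_n)\Bigr].
\]
So \eqref{local} gives $\|\jb{u(t)-S_n^Nu(0),f}\|_1\lesssim t\,2^{-n/3}\|f\|_*$. Sending $n\to\infty$, we find that $u(t)=\Phi(t)u(0)$ almost surely for each positive $t\in\mathbb D$. For negative $t\in\mathbb D$, apply this to $u(\cdot+t)$ and use \eqref{group}. Continuity in $t$ completes the proof.
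\end{proof}

\end{document}
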